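\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[A short proof of prime growth for Reeb orbits]{A short proof of the prime growth of Reeb orbits on star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fiberwise star-shaped hypersurfaces, closed Reeb orbits, symplectic homology, spectral invariants, displaceability}

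\begin{document}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least two whose free loop space has a non-nilpotent homology class lying over a non-torsion element of $H_1(M;\Z)$. Fernandes and Pering showed that every fiberwise star-shaped hypersurface in $T^*M$ then has at least a constant times $T/\log T$ simple Reeb orbits of period at most $T$, for large $T$. We give a short proof of this theorem from Viterbo's isomorphism and three basic properties of spectral invariants: spectrality, continuity and the triangle inequality. It uses no index theory, local Floer homology or symplectically degenerate maxima. The main observation is that the spectral invariants of the powers of a class cannot grow exactly linearly when the relevant orbits form a displaceable set. The proof applies to Liouville domains of dimension at least four, with no condition on the first Chern class.
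\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

This paper concerns lower bounds on the number of closed Reeb orbits that come from the product in the homology of a free loop space. Our purpose is to show that a recent bound of this kind follows from a short displacement argument.

The model result is due to Bangert and Hingston \cite{BH}. On a closed Riemannian manifold of dimension at least two with infinite abelian fundamental group, they found at least a constant times $T/\log T$ geometrically distinct closed geodesics of length at most $T$. Geodesic flows are special Reeb flows on fiberwise star-shaped hypersurfaces in cotangent bundles, so one can ask for the same bound on all such hypersurfaces. Pellegrini \cite{Pe} obtained a logarithmic bound when the hypersurface is non-degenerate and the base has a circle action whose orbits are non-torsion in homology. Fernandes and Pering \cite{FP} then reached the rate $T/\log T$, removed the non-degeneracy assumption, and replaced the circle action by a non-nilpotent class $\beta$ in the homology of the free loop space.

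The proof in \cite{FP} uses spectral invariants to attach a closed orbit to each power $\beta^p$, with $p$ prime. The difficulty is that infinitely many of these orbits might be iterates of a single one. In that case, index estimates and local Floer homology produce a \emph{symplectically degenerate maximum}, or SDM, a type of orbit known from the proofs of the Conley conjecture \cite{Hi,Gi} and studied for Reeb flows in \cite{GHHM}. Most of the work in \cite{FP} goes into showing that an SDM forces many other orbits. This involves a normal form near the orbit, a splitting of the Floer complex, computations with bump functions, transfer maps and a finite covering.

We keep from \cite{FP} the use of spectral invariants of prime powers of $\beta$, and the final count by homology classes, which goes back to \cite{BH}. We replace everything in between by one strict inequality, Theorem~\ref{thm:strict}. It shows that the difficult case does not occur when the orbits are isolated. We neither use nor reprove the theorems of \cite{FP} about SDMs.

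The plan of finding periodic orbits from the failure of a subadditive sequence of spectral invariants to be linear appears in work of Ginzburg and G\"urel \cite{GG} and of \c{C}ineli \cite{Ci} on closed symplectic manifolds. \c{C}ineli's argument, which is the closest to ours in outline, rests on a vanishing theorem for products in local Floer homology, to which SDMs are an exception. A Riemannian antecedent is \cite{BK}. The tools in our proof of the inequality are also classical. Deforming a Hamiltonian inside a displaced set without changing its action spectrum is the mechanism behind the energy--capacity inequality \cite{Vi92,HZ,Sc}. Writing an iterate as a product of conjugates is a standard way to estimate homogenized spectral invariants, as in the work of Entov and Polterovich \cite{EP}. What appears to be new is the application of these tools to a function that is constant near the periodic orbits themselves.

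\subsection{Main results}

Homology has coefficients in $\Z_2$ unless indicated otherwise, and $\N=\{1,2,\dots\}$. Let $M$ be a closed smooth manifold and $\Lambda M$ its free loop space. For $\eta\in H_1(M;\Z)$, write $\Lambda_\eta M$ for the space of loops in the class $\eta$. A class $\beta\in H_*(\Lambda M)$ is \emph{non-nilpotent} if all its Chas--Sullivan powers $\beta^m$, $m\in\N$, are non-zero. The class $\eta$ is \emph{primitive} if it is not of the form $d\zeta$ with $d\geq2$ and $\zeta\in H_1(M;\Z)$.

A smooth hypersurface $\Sigma\subset T^*M$ is \emph{fiberwise star-shaped} if it is transverse to the radial vector field and bounds a compact domain whose fibers are star-shaped about the origin. The canonical one-form restricts to a contact form on $\Sigma$. Let $N^\eta_\Sigma(T)\in\{0,1,\dots,\infty\}$ be the number of geometrically distinct closed Reeb orbits that have period at most $T$ and class in $\N\eta$. Equivalently, it is the number of simple orbits having an iterate with these two properties.

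\begin{maintheorem}[Fernandes--Pering {\cite[Theorem~1]{FP}}]\label{thm:main}
Let $M$ be a closed smooth manifold with $\dim M\geq2$. Suppose that $\eta\in H_1(M;\Z)$ is non-torsion and that $H_*(\Lambda_\eta M)$ contains a non-nilpotent class. Then every fiberwise star-shaped hypersurface $\Sigma\subset T^*M$ satisfies
\begin{equation}\label{eq:growth}
\liminf_{T\to\infty}N^\eta_\Sigma(T)\,\frac{\log T}{T}>0.
\end{equation}
If $\eta$ is primitive, this remains true when one counts only those simple orbits whose own class lies in $\N\eta$.
\end{maintheorem}

\begin{remark}\label{rmk:count}
The definition of $N_\Sigma^\eta$ in \cite{FP} speaks of simple orbits representing a class in $\N\eta$. For primitive $\eta$, Theorem~\ref{thm:main} proves the statement with exactly this wording. For general $\eta$, the condition on the class must be imposed on an iterate, as we do. These are the orbits counted in the proof in \cite{FP}, and with the narrower reading the statement fails for a flat torus; see Example~\ref{ex:torus}.
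\end{remark}

By Viterbo's isomorphism, Theorem~\ref{thm:main} is a special case of the next result, in which classes of orbits are taken in $H_1(W;\Z)$. Under the additional assumption $c_1(W)=0$, this extension is noted in \cite{FP}.

\begin{maintheorem}\label{thm:liouville}
Let $W$ be a Liouville domain with boundary $\Sigma$ and $\dim W\geq4$. Suppose that $\eta\in H_1(W;\Z)$ is non-torsion and that $\beta\in SH(W;\eta)$ is non-nilpotent for the pair-of-pants product. Then both conclusions of Theorem~\ref{thm:main} hold for $\Sigma$.
\end{maintheorem}

We now state the inequality behind the proof, using notation recalled in Section~\ref{sec:prelim}. Call $a>0$ a \emph{suitable slope} for $\beta$ if none of the numbers $ma$, $m\in\N$, is a Reeb period, and $\beta$ comes from the Floer homology of a Hamiltonian of slope $a$. We write $c_\beta(H)$ for the spectral invariant, and $\Fix_\eta(H)$ for the set of initial points of the one-periodic orbits of $H$ in the class $\eta$. A compact subset of the completion $\hW$ is \emph{displaceable} if the time-one map of some compactly supported Hamiltonian moves it off itself.

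\begin{maintheorem}\label{thm:strict}
Let $W$ be a Liouville domain, let $\eta\in H_1(W;\Z)$, and let $\beta\in SH(W;\eta)$ be non-nilpotent. Let $H$ be an autonomous Hamiltonian on $\hW$, linear at infinity, whose slope is suitable for $\beta$. If $\Fix_\eta(H)$ is displaceable, then
\[
\lim_{k\to\infty}\frac{c_{\beta^k}(kH)}{k}<c_\beta(H).
\]
\end{maintheorem}

Here is the idea. Add to $H$ a bump of small height $\epsilon$ that is constant near $\Fix_\eta(H)$. This creates no orbits in the class $\eta$, so it lowers $c_\beta(H)$ by exactly $\epsilon$. Over $k$ periods, the triangle inequality accumulates a gain of $k\epsilon$. But the support of the bump is displaceable, so the cost of removing all $k$ bumps at once is bounded independently of $k$.

To deduce Theorem~\ref{thm:liouville}, take $H$ radial and put $c_m=c_{\beta^m}(mH)$. Finitely many circles are displaceable in dimension at least four. So, unless there are infinitely many orbits of bounded period, the numbers $c_p/p$ converge to a limit that they never attain. They therefore leave every finite set, and for large primes $p$ the orbit selected by $\beta^p$ cannot be a $p$-fold iterate. Different primes then give different simple orbits.

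\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. Let $(W,\lambda)$ be a Liouville domain, $\Sigma=\partial W$ and $\alpha=\lambda|_\Sigma$. On the completion $\hW=W\cup(\Sigma\times[1,\infty))$ we extend $\lambda$ by $r\alpha$, and we put $\omega=d\lambda$. We write $R_\alpha$ for the Reeb vector field, $T(\gamma)$ for the period of a closed, possibly iterated, Reeb orbit $\gamma$, and $\gamma^d$ for its $d$-fold iterate. Orbits that differ by a shift of time are identified. The set $\cS(\alpha)$ of periods is closed and nowhere dense in $\R$.

\subsection{Hamiltonians and action function}

A Hamiltonian $F\colon[0,1]\times\hW\to\R$ is \emph{linear at infinity} with \emph{slope} $a\geq0$ if $F_t=ar+b$ outside a compact set, for a constant $b$. All our Hamiltonians are of this kind. The vector field of $F$ is given by $\omega(X_{F_t},\cdot)=-dF_t$, its flow is $\varphi_F^t$, and $\varphi_F=\varphi_F^1$. For compactly supported $F$ we put $\|F\|=\int_0^1\max|F_t|\,dt$.

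The isotopy $\varphi_F^t\varphi_G^t$ is generated by
\[
(F\#G)_t=F_t+G_t\circ(\varphi_F^t)^{-1}.
\]
The operation $\#$ is associative and adds slopes. If $K$ is autonomous, then $(sK)\#(uK)=(s+u)K$.

The \emph{action function} of $F$ is
\[
\cA_F\colon\hW\to\R,\qquad
\cA_F(x)=\int_0^1\bigl(\lambda(X_{F_t})-F_t\bigr)\bigl(\varphi_F^t(x)\bigr)\,dt .
\]
By Cartan's formula, $d\cA_F=\varphi_F^*\lambda-\lambda$, and $\cA_F=-b$ at infinity. Hence
\begin{equation}\label{eq:cocycle}
\cA_{F\#G}=\cA_F\circ\varphi_G+\cA_G,
\end{equation}
since the two sides have the same differential and agree at infinity.

For $\zeta\in H_1(W;\Z)$, let $\Fix_\zeta(F)$ be the set of fixed points $x$ of $\varphi_F$ whose orbit $t\mapsto\varphi^t_F(x)$ represents $\zeta$. Call a slope $a$ \emph{regular} if $a>0$ and $a\notin\cS(\alpha)$. If the slope of $F$ is regular, then $\varphi_F$ has no fixed points near infinity, and each $\Fix_\zeta(F)$ is compact. Moreover, the \emph{spectrum} $\cS(F)=\cA_F(\Fix\varphi_F)$ is nowhere dense, by the usual application of Sard's theorem \cite{HZ,Sc}.

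\subsection{Floer homology and symplectic homology}

Let $F$ be non-degenerate with regular slope. Its Floer complex is the finite-dimensional $\Z_2$-vector space generated by the fixed points of $\varphi_F$, with a differential that lowers the action. We do not use a grading. Denote its homology by $HF(F)$, and the homology of the subcomplex of action less than $\tau$ by $HF^\tau(F)$.

As usual, $F$ need not be periodic in $t$. One writes $F=L\#F'$, with $L$ autonomous and $F'$ compactly supported, and reparametrizes the flow of $F'$ to be stationary near $t=0,1$. This makes $F$ periodic without changing the fixed points, their classes and actions, or the distances $\|F-G\|$.

We use the following two facts, in which all Hamiltonians are non-degenerate with regular slopes.

\begin{itemize}
\item[(F1)] \emph{Continuation.} If the slope of $F$ is at most that of $G$, there is a functorial map $HF(F)\to HF(G)$, which is an isomorphism when the slopes agree. If $F-G$ is compactly supported, it is induced by a chain map that raises the action by at most $\|F-G\|$. The direct limit of these maps is the \emph{symplectic homology}
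\[
SH(W)=\bigoplus_{\zeta\in H_1(W;\Z)}SH(W;\zeta),
\]
and the resulting maps $\iota_F^\tau\colon HF^\tau(F)\to SH(W)$ respect the splitting by classes of orbits.

\item[(F2)] \emph{Product.} There are products
\[
HF^\sigma(F)\otimes HF^\tau(G)\longrightarrow HF^{\sigma+\tau}(F\#G),
\]
which the maps $\iota$ carry to the associative pair-of-pants product on $SH(W)$. Classes in $H_1(W;\Z)$ add under these products.
\end{itemize}

These constructions follow \cite{Sc}. For Liouville domains and arbitrary classes of loops see \cite[Section~2]{Ir}, where the product is written for equal slopes, and for general slopes see \cite[Section~2.1]{AAC} and \cite[Section~3.4]{Ca}. We recall why (F2) has no error term. The pair of pants is glued from two strips, which carry the Floer equations of $F$ and of $G$, reparametrized in time so that the Hamiltonians vanish near the edges. A solution with inputs $x,y$ and output $z$ then has energy exactly $\cA_F(x)+\cA_G(y)-\cA_{F\#G}(z)$. At infinity the Hamiltonian term is $R_\alpha$ times a closed one-form on the surface, so the maximum principle applies whether or not the slopes agree.

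\subsection{Cotangent bundles and Viterbo's theorem}

The domain $W$ bounded by a fiberwise star-shaped hypersurface in $T^*M$ is a Liouville domain with completion $T^*M$, and $H_1(W;\Z)=H_1(M;\Z)$.

\begin{theorem}[\cite{Vi99,AS,Ab}]\label{thm:viterbo}
For such a domain there is an isomorphism of $\Z_2$-algebras $H_*(\Lambda M)\cong SH(W)$, for the Chas--Sullivan and pair-of-pants products, which takes $H_*(\Lambda_\zeta M)$ to $SH(W;\zeta)$ for every $\zeta\in H_1(M;\Z)$.
\end{theorem}

The references treat disk bundles. Any $W$ as above can be deformed radially to a disk bundle, and the algebra $SH(W)$ with its splitting is invariant under such deformations \cite{Se}.

\subsection{Spectral invariants}\label{subsec:spectral}

Say that a non-zero class $\beta\in SH(W)$ is \emph{visible} at a regular slope $a$ if it lies in the image of $HF(F)\to SH(W)$ for one, and hence every, non-degenerate $F$ of slope $a$. For such $F$, put
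\[
c_\beta(F)=\inf\{\tau\in\R:\beta\in\im\iota_F^\tau\}.
\]
This is a real number, because the complex is finite-dimensional and $\beta\neq0$. By (F1), $c_\beta$ is $1$-Lipschitz for $\|\cdot\|$, so it extends by continuity to all Hamiltonians of slope $a$. It has the following properties.

\begin{itemize}
\item[(SI1)] \emph{Spectrality.} If $\beta\in SH(W;\zeta)$, then $c_\beta(F)=\cA_F(x)$ for some $x\in\Fix_\zeta(F)$.
\item[(SI2)] \emph{Continuity.} If $F-G$ is compactly supported, then $|c_\beta(F)-c_\beta(G)|\leq\|F-G\|$.
\item[(SI3)] \emph{Triangle inequality.} Let $\beta$ and $\theta$ be visible at the slopes $a$ of $F$ and $a'$ of $G$, respectively. If $a+a'$ is regular and $\beta\theta\neq0$, then $\beta\theta$ is visible at $a+a'$, and
\[
c_{\beta\theta}(F\#G)\leq c_\beta(F)+c_\theta(G).
\]
\end{itemize}

Indeed, for non-degenerate Hamiltonians, (SI1) holds because the $\zeta$-summand of $HF^\tau(F)$ changes only when $\tau$ crosses the action of an orbit in the class $\zeta$, while (SI2) and (SI3) follow directly from (F1) and (F2). The general case follows by $C^\infty$-small perturbations supported in a fixed compact set, passing to a convergent subsequence of fixed points for (SI1).

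Let $\beta$ be non-nilpotent. It is visible at every sufficiently large regular slope, and the set $\bigcup_{m}\frac1m\cS(\alpha)$ has dense complement by Baire's theorem. Thus $\beta$ has a suitable slope $a$. By (SI3), the slope $ma$ is suitable for $\beta^m$. If $H$ is autonomous of slope $a$, then (SI3) also shows that the sequence $c_{\beta^m}(mH)$ is subadditive. By Fekete's lemma,
\begin{equation}\label{eq:fekete}
\lim_{m\to\infty}\frac{c_{\beta^m}(mH)}{m}\quad\text{exists in }[-\infty,\infty).
\end{equation}

\section{Proof of the main theorems}

We prove Theorem~\ref{thm:strict} first, and then deduce Theorems~\ref{thm:liouville} and~\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:strict}}

\begin{proof}
Put $Z=\Fix_\eta(H)$. Choose a compactly supported Hamiltonian $G$ with $\varphi_G(Z)\cap Z=\emptyset$, and let $D=H\#G$. Since $\varphi_H(Z)=Z$, the map $\varphi_D=\varphi_H\varphi_G$ also displaces $Z$. As $Z$ is compact, there is a compactly supported smooth function $K\colon\hW\to\R$, equal to $1$ on an open neighborhood $V$ of $Z$, such that
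\begin{equation}\label{eq:displace}
\varphi_D(\supp K)\cap\supp K=\emptyset.
\end{equation}
Let $\psi^s$ be the flow of $K$. It preserves $\supp K$, and for all $s\in\R$ we have
\begin{equation}\label{eq:bump}
\begin{aligned}
\psi^s(x)&=x, & \cA_{sK}(x)&=-s &&\text{for }x\in V,\\
\psi^s(x)&=x, & \cA_{sK}(x)&=0 &&\text{for }x\notin\supp K.
\end{aligned}
\end{equation}
We consider two smooth families of Hamiltonians,
\[
D_u=(-uK)\#D,\qquad H_{u,s}=(-uK)\#H\#\bigl((u+s)K\bigr),\qquad u,s\in\R.
\]
They all agree with $H$ outside one compact set. By (SI2), $c_\beta(D_u)$ and $c_\beta(H_{u,s})$ are continuous in the parameters.

\medskip\noindent
\textbf{Step 1.} \emph{For all $u\in\R$, we have $c_\beta(D_u)=c_\beta(D)$.}

A fixed point $x$ of $\varphi_{D_u}$ satisfies $\varphi_D(x)=\psi^u(x)$. By \eqref{eq:displace}, this is impossible for $x\in\supp K$. Hence $x\notin\supp K$ and $\varphi_D(x)=x$, and \eqref{eq:cocycle} and \eqref{eq:bump} give $\cA_{D_u}(x)=\cA_D(x)$. By (SI1), the continuous function $u\mapsto c_\beta(D_u)$ takes values in the nowhere dense set $\cS(D)$. It is therefore constant.

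\medskip\noindent
\textbf{Step 2.} \emph{There is $\epsilon>0$ such that $c_\beta(H_{u,\epsilon})=c_\beta(H)-\epsilon$ for all $u\in\R$.}

First, there is $\epsilon>0$ such that $\Fix_\eta(H_{0,s})\subset V$ for $0\leq s\leq\epsilon$. Otherwise we could find $s_i\to0$ and $x_i\in\Fix_\eta(H_{0,s_i})\setminus V$. The points $x_i$ lie in a fixed compact set, so a subsequence converges to a fixed point $x\notin V$ of $\varphi_H$. Their orbits converge uniformly to the orbit of $x$, which therefore has class $\eta$. This contradicts $Z\subset V$.

On $V$, the isotopy $\varphi_H^t\psi^{st}$ of $H_{0,s}$ coincides with $\varphi_H^t$. Thus in fact
\[
\Fix_\eta(H_{0,s})\subset Z\qquad\text{for }0\leq s\leq\epsilon.
\]

Now let $u\in\R$, $s\in[0,\epsilon]$ and $x\in\Fix_\eta(H_{u,s})$, and put $y=\psi^u(x)$. The time-one map of $H_{v,s}$ is the conjugate $\psi^{-v}(\varphi_H\psi^s)\psi^v$, so it fixes $\psi^{-v}(y)$ for every $v$. The corresponding loops depend continuously on $v$, and so they all have class $\eta$. Taking $v=0$ gives $y\in Z$. Hence $x=\psi^{-u}(y)=y\in Z$, and by \eqref{eq:cocycle} and \eqref{eq:bump},
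\[
\cA_{H_{u,s}}(x)=u+\cA_H(x)-(u+s)=\cA_H(x)-s.
\]
By (SI1), the continuous function $(u,s)\mapsto c_\beta(H_{u,s})+s$ on $\R\times[0,\epsilon]$ takes values in $\cS(H)$. It is therefore constant, equal to its value $c_\beta(H)$ at $(0,0)$.

\medskip\noindent
\textbf{Step 3.} \emph{Telescoping.}

In the following product all the multiples of $K$ cancel:
\[
H_{0,\epsilon}\#H_{\epsilon,\epsilon}\#\cdots\#H_{(k-1)\epsilon,\epsilon}\#D_{k\epsilon}
=(kH)\#D=\bigl((k+1)H\bigr)\#G.
\]
Each of the $k+1$ factors on the left has the same slope as $H$, so every partial product has regular slope. The right-hand side differs from $(k+1)H$ by $G_t\circ\varphi_H^{-(k+1)t}$, whose norm is $\|G\|$. Applying (SI2), (SI3) and Steps 1 and 2, we obtain
\[
c_{\beta^{k+1}}\bigl((k+1)H\bigr)\leq k\bigl(c_\beta(H)-\epsilon\bigr)+c_\beta(D)+\|G\|.
\]
None of $\epsilon$, $D$ and $G$ depends on $k$. Dividing by $k+1$ and letting $k\to\infty$, we see that the limit \eqref{eq:fekete} is at most $c_\beta(H)-\epsilon$.
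\end{proof}

\subsection{Proof of Theorem \ref{thm:liouville}}

The dimension enters only through the following well-known general position statement. See \cite{Gu} for much more general displacement results.

\begin{lemma}\label{lem:circles}
If $\dim W=2n\geq4$, then every finite disjoint union $Z\subset\hW$ of smoothly embedded circles is displaceable.
\end{lemma}

\begin{proof}
Choose compactly supported functions $G_1,\dots,G_\ell$ whose Hamiltonian vector fields span $T_z\hW$ at every $z\in Z$. For $v\in\R^\ell$, put $G_v=\sum v_iG_i$. If $B\subset\R^\ell$ is a small open ball about $0$, the map
\[
E\colon B\times Z\to\hW,\qquad E(v,z)=\varphi_{G_v}(z),
\]
is a submersion. Hence $E^{-1}(Z)$ is a manifold of dimension $\ell+1-(2n-1)<\ell$. By Sard's theorem, its projection to $B$ misses some $v$, and then $\varphi_{G_v}(Z)\cap Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
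Fix a suitable slope $a$ for $\beta$. For $m\in\N$, let $\cP_m$ be the set of closed Reeb orbits with class $m\eta$ and period less than $ma$. Throughout the proof, $p$ and $q$ denote primes larger than the order of the torsion subgroup of $H_1(W;\Z)$. Multiplication by such a prime is injective on $H_1(W;\Z)$. Thus, for any closed Reeb orbit $\delta$,
\begin{equation}\label{eq:root}
\delta^p\in\cP_p\quad\Longrightarrow\quad\delta\in\cP_1.
\end{equation}

A simple orbit has only finitely many iterates of period below a given bound. So if $\cP_1$ or some $\cP_p$ is infinite, it contains infinitely many geometrically distinct orbits, and $N^\eta_\Sigma(T)=\infty$ for all large $T$. In Steps 1--3 we may therefore assume that these sets are finite.

\medskip\noindent
\textbf{Step 1.} \emph{Selecting the orbits.}

Let $H$ be a smooth function that vanishes on $W$ and equals $h(r)$ for $r\geq1$, where $h''>0$ on $(1,2)$ and $h'=a$ on $[2,\infty)$. On the cylindrical end, $X_H=h'(r)R_\alpha$. Hence the non-constant one-periodic orbits of $mH$ are the loops $t\mapsto(\gamma(T(\gamma)t),r)$, where $\gamma$ is a closed Reeb orbit with $T(\gamma)<ma$, and $r\in(1,2)$ is determined by $mh'(r)=T(\gamma)$. The action of this loop is $m\rho(T(\gamma)/m)$, where $\rho\colon(0,a)\to\R$ is defined by
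\[
\rho(h'(r))=rh'(r)-h(r),\qquad 1<r<2.
\]
Put $c_m=c_{\beta^m}(mH)$ and $\bar c=\lim c_m/m$. Since $m\eta\neq0$, orbits in the class $m\eta$ are non-constant. By (SI1), there is $\gamma_m\in\cP_m$ with
\begin{equation}\label{eq:carrier}
\frac{c_m}{m}=\rho\Bigl(\frac{T(\gamma_m)}{m}\Bigr).
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{For all large $p$, the orbit $\gamma_p$ is not a $p$-fold iterate.}

As $\cP_p$ is finite, $\Fix_{p\eta}(pH)$ is a finite union of non-constant closed trajectories of $X_H$. It is displaceable by Lemma~\ref{lem:circles}. Theorem~\ref{thm:strict}, applied to $\beta^p$ and $pH$, gives
\[
p\bar c=\lim_{k\to\infty}\frac{c_{kp}}{k}<c_p.
\]
So the numbers $c_p/p$ tend to $\bar c$ and are all different from $\bar c$. In particular, they take any given value only finitely many times.

If $\gamma_p=\delta^p$ for some closed orbit $\delta$, then $\delta\in\cP_1$ by \eqref{eq:root}, and $c_p/p=\rho(T(\delta))$ by \eqref{eq:carrier}. Since $\cP_1$ is finite, this happens for only finitely many $p$.

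\medskip\noindent
\textbf{Step 3.} \emph{Counting.}

Write $\gamma_p=y_p^{d_p}$ with $y_p$ simple, so that $d_p[y_p]=p\eta$. By Step 2, there is $p_0$ such that $p\nmid d_p$ for $p\geq p_0$. Suppose that $y_p=y_q$ with $p,q\geq p_0$. Then
\[
d_q\,p\,\eta=d_pd_q[y_p]=d_p\,q\,\eta.
\]
Since $\eta$ is non-torsion, $d_qp=d_pq$, and $p\nmid d_p$ forces $p=q$. Thus the orbits $\gamma_p$ with $p\geq p_0$ are geometrically distinct. As $T(\gamma_p)<pa$,
\[
N^\eta_\Sigma(T)\geq\#\{p\text{ prime}:p_0\leq p\leq T/a\}.
\]
By the prime number theorem, the lower limit in \eqref{eq:growth} is at least $1/a$.

\medskip\noindent
\textbf{Step 4.} \emph{Primitive classes.}

Suppose that $\eta$ is primitive. Every orbit counted above, including in the case of an infinite set, belongs to $\cP_1$ or to some $\cP_p$. It suffices to show that the simple orbit underlying any such orbit has class in $\N\eta$.

Let $y$ be simple with $y^d\in\cP_m$. If $d$ and $m$ are coprime, write $1=im+jd$ with $i,j\in\Z$. Then $\eta=d(i[y]+j\eta)$, so $d=1$. Hence every element of $\cP_1$ is simple. An element of $\cP_p$ is either simple or a $p$-fold iterate, and in the second case it is the $p$-fold iterate of an element of $\cP_1$, by \eqref{eq:root}. In all cases the underlying simple orbit has class $\eta$ or $p\eta$.
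\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $W\subset T^*M$ be the domain bounded by $\Sigma$. Its dimension is $2\dim M\geq4$. Theorem~\ref{thm:viterbo} carries the given class to a non-nilpotent element of $SH(W;\eta)$, and Theorem~\ref{thm:liouville} applies.
\end{proof}

\section{Examples}

Many manifolds that satisfy the hypothesis of Theorem~\ref{thm:main} are described in \cite[Section~5]{FP}. The two examples below explain the form of the statement. In both we use that evaluation at $t=0$ induces an algebra homomorphism from $H_*(\Lambda M)$ to $H_*(M)$ with the intersection product. A class that maps to $[M]$ is therefore non-nilpotent.

\begin{ex}\label{ex:torus}
Let $\Sigma$ be the unit cotangent bundle of the flat torus $M=\R^2/\Z^2$, and let $\eta=(2,0)\in H_1(M;\Z)$. The family of loops $t\mapsto x+(2t,0)$, $x\in M$, defines a class in $H_2(\Lambda_\eta M)$ that maps to $[M]$. So the hypothesis of Theorem~\ref{thm:main} holds, and indeed $N^\eta_\Sigma(T)=\infty$ for $T\geq2$. However, every closed geodesic in the class $m\eta$ is the $2m$-fold iterate of a horizontal circle, so no simple orbit has its own class in $\N\eta$. Thus the last sentence of Theorem~\ref{thm:main} does not extend to all non-torsion $\eta$, as claimed in Remark~\ref{rmk:count}.
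\end{ex}

\begin{ex}
For $M=\R/\Z$, the loops $t\mapsto x+t$ define a non-nilpotent class over a generator of $H_1(M;\Z)$. Yet a fiberwise star-shaped hypersurface in $T^*M$ consists of just two simple orbits. The only part of the proof that fails here is Lemma~\ref{lem:circles}, because a non-contractible circle in the cylinder is not displaceable.
\end{ex}

\end{document}
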